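\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Covering and packing in an arbitrary genus]
{Covering radii and packing densities in an arbitrary genus of quadratic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a genus of positive definite lattices of rank $n$, weighted by the Siegel mass.
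We prove that, as $n\to\infty$, almost all of its lattices have covering radius asymptotic to the volume lower bound.
We also show that it contains a lattice of packing density at least $cn2^{-n}$, and we estimate the proportion of the mass above each smaller density.
The constants are absolute, and nothing is assumed about the determinant or the Jordan splittings.
Earlier bounds for general genera required a rank condition at every prime, and were weaker by a constant factor in the covering radius and by a factor of order $n$ in the density.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The mass formula and its refinements compute averages over a genus from local data.
They can therefore be used to prove that a genus contains lattices with good geometric properties.
The classical example is the theorem of Conway and Thompson (Chapter II, Theorem 9.5 of \cite{MH}): there are unimodular lattices of rank $n$ with packing density at least $c\,2^{-n}$.

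The question for a general genus has received new attention because of the lattice isomorphism problem in cryptography.
The closest work to ours is that of van Woerden \cite{vW}.
He obtained packing density $c\,2^{-n}$ and a nearly optimal smoothing parameter, assuming that the Gram matrix (of the lattice or of its rescaled dual, respectively) has rank at least $6$ modulo every prime.
From the smoothing parameter he deduced a bound for the covering radius, which exceeds the volume bound by a constant factor.
In a different direction, Einsiedler, Margulis, Mohammadi and Venkatesh \cite{EMMV} proved that genera of a \emph{fixed} rank $n\ge3$ equidistribute in the space of lattices.
Their constants depend on $n$.
These results leave open whether every genus meets the Minkowski--Hlawka bound up to an absolute constant, and whether a genus must contain asymptotically optimal coverings.

We answer both questions.
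Scale all lattices to have covolume $1$.
Write $\mu(L)$ for the covering radius, $\Delta(L)$ for the packing density, and $r_n$ for the radius of the ball of volume $1$, so that always $\mu(L)\ge r_n$.
For \emph{every} genus of rank $n\geq n_0$, with $\PP$ denoting the proportion of the mass, we prove (Theorems \ref{tcov} and \ref{tpack})
\[
\left\{
\begin{array}{ll}
\textit{Covering}: & \PP\bigl(\mu(L)\le(1+3n^{-1/1000})\,r_n\bigr)\ \ge\ 1-e^{-n};\\[3pt]
\textit{Packing}: & e^{-CV}\le\PP\bigl(\Delta(L)>V2^{-n}\bigr)\le e^{-cV}\quad\text{for } e^{-cn}\le V\le cn.
\end{array}\right.
\]
Here $c,C,n_0$ are absolute positive constants.
Consequently each genus contains a single lattice with $\Delta(L)\ge cn2^{-n}$ and $\mu(L)=(1+o(1))r_n$.

For unrestricted real lattices, such existence theorems are due to Rogers \cite{R1,R3} and Butler \cite{Bu}.
Stronger bounds are known in that setting; see \cite{K1,GGS} for packing and \cite{R3} for covering.
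We do not reach them inside a genus, which is a finite set and admits no deformations.
We have not optimized the constants, and $n_0$ is very large.

Without a rank condition, the product of the local densities is unbounded (Appendix \ref{ex2}).
We therefore work with their Fourier transforms, the Gauss sums.
At every prime, including $2$, these are bounded by a height that depends on the genus only through its determinant.
The number of symmetric matrices of bounded height can then be bounded independently of the determinant.
This controls the Siegel--Weil formula in all degrees up to a constant multiple of $n$.
For packing we combine it with the sieve of Schmidt \cite{Sc}, recently revisited by Klartag \cite{K2}.
Our parametrization of linearly dependent tuples is modelled on Rogers' mean value formula \cite{R2}.

Section \ref{s2} fixes notation and recalls the Siegel--Weil formula.
The height is constructed in Section \ref{s3} and applied to moments in Section \ref{s4}.
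The final bounds are derived in Section \ref{s5}.
The counting lemma is proved in Appendix \ref{appA}.
Appendix \ref{appB} contains two examples, which may be read right after Definition \ref{dh}.

\section{The Siegel--Weil formula and notations}\label{s2}

\subsection{Notations}
\begin{itemize}
\item Let $W$ be a $\Q$-vector space of dimension $n$ with a positive definite symmetric bilinear form $(\ ,\ )$.
Let $L_0\subset W$ be a lattice, not necessarily integral, with Gram determinant $D$. Put $\widehat L_0=L_0\otimes\widehat\Z$.
\item Put $\delta=D^{1/n}$ and $\delta_p=|D|_p^{1/n}$. Then $\delta\prod_p\delta_p=1$.
\item Lengths and volumes refer to $\langle x,x'\rangle=(x,x')/\delta$ and $\|x\|^2=\langle x,x\rangle$.
Every lattice in the genus of $L_0$ then has covolume $1$.
The number $2^n\Delta(L)$ is the volume of the ball whose radius is the length of a shortest nonzero vector of $L$.
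\item The symbols $\PP$ and $\E$ refer to a random class $L$ in the genus, chosen with probability proportional to $1/\#\mathrm O(L)$.
This is the law of $L_g=W\cap g_f\widehat L_0$, where $g$ has the invariant probability measure $dg$ on $\mathrm O(W)(\Q)\backslash\mathrm O(W)(\A)$.
\item We give $W(\A)$ the Tamagawa measure. It is the product of the volume above and the measure for which $\widehat L_0$ has volume $1$.
Let $\chi=\chi_\infty\chi_f$ be the character of $\A/\Q$ with $\chi_\infty(t)=e^{-2\pi\ii t}$.
\item A tuple $X=(x_1,\dots,x_j)$ is treated as a row, and $(X,X)$ is its Gram matrix.
The symbol $\sum^*$ denotes a sum over linearly independent tuples.
\item For a real symmetric matrix $S$, let $|S|$ be its Hilbert--Schmidt norm and $\|S\|$ its operator norm. Put
\[\omega(S)=\det(1+S^2)^{1/2}=|\det(S+\ii)|.\]
For a real vector $u$, the diagonal matrix with entries $u_l$ is denoted by $U$.
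\item The letters $c,C$ denote positive absolute constants, which may change from line to line.
The phrase ``$n$ is large'' means that $n$ exceeds an absolute constant.
\end{itemize}

\subsection{The Siegel--Weil formula}
We use the formula in Weil's range of convergence, with the Eisenstein series written out by the Bruhat decomposition.

\begin{Thm}[Th\'eor\`eme 5 in \cite{W}]\label{tsw}
Let $n>2k+2$ and let $\Phi$ be a Schwartz--Bruhat function on $W(\A)^k$. Then
\[
\int\sum_{X\in W^k}\Phi(g^{-1}X)\,dg=\sum_{Z\subset\Q^k}\ \sum_{R\in\Sym_j(\Q)}\ \int_{W(\A)^j}\Phi(Ya)\,\chi\bigl(\tfrac12\tr R(Y,Y)\bigr)\,dY,
\]
and the series converges absolutely.
Here $Z$ runs over all subspaces, $j=\dim Z$, and $a$ is a $j\times k$ matrix whose rows form a basis of $Z$.
The term for $Z=0$ is $\Phi(0)$.
\end{Thm}

\begin{Rmk}\label{rsw}
(a) View $R$ as the matrix of a symmetric bilinear form on $Z$ in the basis $a$.
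Then each term depends only on $Z$ and this form.

(b) Sort the tuples on the left by their linear relations.
Induction on $k$ shows that the linearly independent tuples correspond to the terms with $Z=\Q^k$.

(c) Let $b\in M_j(\Z)$ be nonsingular, and let $A$ be a complex symmetric matrix with positive definite real part.
For $n>2j+2$, part (b) and the Gaussian integral give
\begin{equation}\label{esw}
\E\sideset{}{^*}\sum_{X\in L^jb}e^{-\pi\tr A\langle X,X\rangle}=\sum_{R\in\Sym_j(\Q)}G_b(R)\det(A+\ii\delta R)^{-n/2},
\end{equation}
where $G_b(R)=\int_{\widehat L_0^jb}\chi_f(\frac12\tr R(X,X))\,dX$. We write $G=G_1$.
\end{Rmk}

\section{The construction of the height}\label{s3}

\subsection{The finite places}
For $R\in\Sym_j(\Q)$, let $\sigma_{l,p}(R)$, $1\le l\le j$, be the $p$-adic absolute values of its elementary divisors over $\Z_p$, in decreasing order.
Let $\sigma_{l,\infty}(R)$ be its real singular values, also in decreasing order.

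\begin{Def}\label{dh}
The \emph{height} of $R$ is
\[h(R)=\prod_p\prod_{l=1}^j\max\bigl(1,\delta_p\sigma_{l,p}(R)\bigr)\ \ge1.\]
\end{Def}

The factor at $p$ is the maximum of $\delta_p^l|M|_p$ over all $l\times l$ minors $M$ of $R$, for $0\le l\le j$.

\begin{Lem}\label{lh}
\begin{enumerate}
\item[(a)] $h(R\pm R')\le h(R)h(R')$.
\item[(b)] If $b\in M_j(\Z)$ and $|\det b|=m\neq0$, then $h(R)\le m^2h(bR\,{}^tb)$.
\item[(c)] Every nonzero entry $r$ of $R$ satisfies $\delta|r|\,h(R)\ge1$.
\end{enumerate}
\end{Lem}

\begin{proof}
An $l\times l$ minor of $R\pm R'$ is a signed sum of products of a minor of $R$ and a minor of $R'$ whose sizes add up to $l$. This gives (a).
Every minor of $b^{-1}$ lies in $m^{-1}\Z$, so (b) follows from the Cauchy--Binet formula.
For (c), we have $h(R)\ge\prod_p\delta_p|r|_p=(\delta|r|)^{-1}$.
\end{proof}

\begin{Lem}\label{lg}
We have $|G(R)|\le h(R)^{-n/2}$. If $b\in M_j(\Z)$ and $|\det b|=m\ne0$, then for every $X_0\in W(\A_f)^j$,
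\[\Bigl|\int_{X_0+\widehat L_0^jb}\chi_f\bigl(\tfrac12\tr R(X,X)\bigr)\,dX\Bigr|\le m^{-n/2}h(R)^{-n/4}.\]
\end{Lem}

\begin{proof}
First let $b=1$. Let $I_p$ be the factor of the integral at $p$, and put $N=(L_0\otimes\Z_p)^j$. Then
\[|I_p|^2=\int_N\chi_p\bigl(\tfrac12\tr R(Y,Y)\bigr)\int_{X_0+N}\chi_p\bigl(\tr R(X,Y)\bigr)\,dX\,dY.\]
Let $B$ be a Gram matrix of $L_0$, with elementary divisors $d_1,\dots,d_n$ over $\Z_p$.
The inner integral vanishes unless $(B\otimes R)Y$ is integral, and it always has absolute value at most $1$. Hence
\[|I_p|^{-2}\ \ge\ \prod_{l=1}^j\prod_{s=1}^n\max\bigl(1,|d_s|_p\sigma_{l,p}(R)\bigr)\ \ge\ \prod_{l=1}^j\max\bigl(1,|D|_p\sigma_{l,p}(R)^n\bigr).\]
Thus the integral is at most $h(R)^{-n/2}$ in absolute value.

For general $b$, the substitution $X=X'b$ gives the bound $m^{-n}h(bR\,{}^tb)^{-n/2}$.
This is at most $m^{-n}h(bR\,{}^tb)^{-n/4}$, and we apply Lemma \ref{lh}(b).
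\end{proof}

\subsection{The real place}

\begin{Lem}\label{lw}
Let $S,S'\in\Sym_j(\R)$.
\begin{enumerate}
\item[(a)] $\omega(S)^2\ge1+|S|^2$ and $\omega(S-S')\le\omega(S)^2\omega(S')^2$.
\item[(b)] If $1\le y\le3$ and $P$ is real and positive semidefinite, then
\[|\det(y(1+P)+\ii S)|\ge y^j\max\bigl(1+\tr P,\ \omega(S)^{1/9}\bigr).\]
\item[(c)] For $s\ge2$, we have $\int_{\R^j}\omega(S+U)^{-s}du\le(C/\sqrt s)^j$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) The first inequality is clear in terms of eigenvalues.
For the second, use $(S-S')^2\le2S^2+2S'^2$, and apply repeatedly the inequality $\det(1+P+P')\le\det(1+P)\det(1+P')$ for positive semidefinite $P,P'$.

(b) Diagonalizing $1+P$ and $S$ simultaneously shows that the left side is at least $y^j\det(1+P)\ge y^j(1+\tr P)$.
Next, let $A$ be complex symmetric with positive definite real part, and let $v$ be a real column.
Then $\det(A+v\,{}^tv)=(1+{}^tvA^{-1}v)\det A$ and $\mathrm{Re}\,({}^tvA^{-1}v)\ge0$.
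Adding $yP$ one rank at a time, we find that the left side is at least $|\det(y+\ii S)|=y^j\omega(S/y)$.
Finally, $(1+x/9)^9\ge1+x$ for $x\ge0$.

(c) Write $S+U+\ii=\begin{pmatrix}S_1+\ii&v\\{}^tv&S_{jj}+u_j+\ii\end{pmatrix}$.
Its determinant is $(u_j+z)\det(S_1+\ii)$, where $z$ is independent of $u_j$ and $\mathrm{Im}\,z=1+{}^tv(1+S_1^2)^{-1}v\ge1$.
Therefore $\int|u_j+z|^{-s}du_j\le\int(1+u^2)^{-s/2}du\le C/\sqrt s$. Now use induction on $j$.
\end{proof}

\subsection{Summation over symmetric matrices}
The next lemma is the reason that all our estimates are independent of $D$.

\begin{Lem}\label{lcount}
Fix $j\geq 1$ and $S_0\in\Sym_j(\R)$, and put
\[H(R)=\min\{h(R)\,\omega(\delta R+S):S\in\Sym_j(\R),\ \|S-S_0\|\le1/8\}.\]
For $T\ge1$, there are at most $4^jT^{528j}$ matrices $R\in\Sym_j(\Q)$ with $H(R)\le T$.
\end{Lem}

We prove it in Appendix \ref{appA}.

\begin{Thm}\label{tsum}
If $s\ge2112j$, then
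\[\int_{\R^j}\sum_{R\in\Sym_j(\Q)}\bigl(h(R)\,\omega(\delta R+U)\bigr)^{-s}\prod_{l=1}^j\frac{du_l}{1+u_l^2}\le\Bigl(\frac C{\sqrt s}\Bigr)^j.\]
\end{Thm}

\begin{proof}
Divide $\R^j$ into a grid of cubes of side $1/4$.
For a given cube, define $H$ by taking for $S_0$ the diagonal matrix at its centre.
On the cube, the summand is at most $H(R)^{-s/2}\omega(\delta R+U)^{-s/2}$.
Since $H\ge1$, Lemma \ref{lcount} and partial summation give $\sum_RH(R)^{-s/2}\le2\cdot4^j$.
By Lemma \ref{lw}(c), the cube contributes at most $(C/\sqrt s)^j$ times the maximum of $\prod(1+u_l^2)^{-1}$ on it.
The sum of these maxima over all cubes is at most $C^j$.
\end{proof}

In degree one the count is elementary, and it gives an explicit mean value theorem.

\begin{Thm}\label{ttheta}
For every genus of rank $n\ge5$ and every $y>0$,
\[\Bigl|\,y^{n/2}\,\E\sum_{x\in L\setminus0}e^{-\pi y\|x\|^2}-1\Bigr|\le\frac{\pi yn}{n-4}\,(1+y^{-2})^{1-n/4}.\]
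\end{Thm}

\begin{proof}
For $r\in\Q$, put $v_r=h(r)(1,\delta r/y)\in\R^2$.
By (\ref{esw}) and Lemma \ref{lg}, the left side is at most $\sum_{r\ne0}|v_r|^{-n/2}$.
Lemma \ref{lh} gives $|v_r|\ge T_0:=(1+y^{-2})^{1/2}$ for $r\ne0$, and $|\det(v_r,v_{r'})|\ge1/y$ for $r\ne r'$.

For $T\ge1$, the vectors $v_r$ of length at most $T$ lie in a half plane and make angles at least $1/(yT^2)$ with one another.
One of them is $v_0$, so there are at most $\pi yT^2$ others.
The sum is therefore at most $\frac n2\int_{T_0}^\infty\pi y\,T^{1-n/2}dT$, which is the stated bound.
\end{proof}

\section{The moments over a genus}\label{s4}

Throughout this section $n$ is large. The two subsections use different test functions.

\subsection{Short vectors}\label{s41}
Let $1\le y\le3$ and $t_0=n/(2\pi y)$. Let $V$ be the volume of the ball of radius $\sqrt{t_0}$. Stirling's formula gives
\begin{equation}\label{est}
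e^{\pi yt_0}y^{-n/2}\le C\sqrt n\,V.
\end{equation}
Let $\varphi(t)$ be $1$ for $t\le t_0$, be $0$ for $t\ge t_0+1$, and be linear in between.
The function $\tau\mapsto e^{\pi y\tau}\varphi(t_0+\tau)$ is integrable and its derivative has bounded variation, uniformly in $y$. Hence
\begin{equation}\label{ef}
\varphi(t)=\int_\R\psi(u)e^{-\pi(y+\ii u)(t-t_0)}du,\qquad|\psi(u)|\le\frac C{1+u^2}.
\end{equation}
Write $\varphi(X)=\prod_l\varphi(\|x_l\|^2)$, and define
\[
E_j=\E\sideset{}{^*}\sum_{X\in L^j}\varphi(X),\qquad
E_j'=\sum_a\E\sideset{}{^*}\sum_{X\in L^j}\varphi(X)\,\mathbf 1\bigl(Xa\in L,\ \|Xa\|^2\le t_0+1\bigr).
\]
Here $a$ runs over the columns in $\Q^j\cap[-1,1]^j$ other than $0$ and the signed standard basis vectors.

\begin{Thm}\label{tmom}
We have $E_1\le CV$, and for $1\le j\le10^{-6}n$,
\[|E_j-E_1^j|+E_j'\le e^{-cn}(CV)^j.\]
\end{Thm}

\begin{proof}
Abbreviate $h=h(R)$ and $\omega=\omega(\delta R+U)$. By (\ref{est}), (\ref{ef}) and Theorem \ref{tsum} with $s=n/72$,
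\begin{equation}\label{emaj}
\bigl(e^{\pi yt_0}y^{-n/2}\bigr)^j\int\sum_R(h\omega)^{-n/72}\prod_l|\psi(u_l)|\,du\le(CV)^j.
\end{equation}
By (\ref{esw}) and (\ref{ef}),
\begin{equation}\label{eE}
E_j=\int\sum_RG(R)\det(y+\ii U+\ii\delta R)^{-n/2}\prod_l\psi(u_l)e^{\pi(y+\ii u_l)t_0}\,du.
\end{equation}
Lemmas \ref{lg} and \ref{lw}(b) bound $|G(R)\det(y+\ii U+\ii\delta R)^{-n/2}|$ by $y^{-jn/2}(h\omega)^{-n/18}$.
So (\ref{eE}) converges absolutely, and $E_j\le(CV)^j$.

(1) If $R$ is diagonal, both $G(R)$ and the Gaussian integral factor over the coordinates.
The diagonal matrices therefore contribute exactly $E_1^j$.
If $R$ has a nonzero entry $r$ off the diagonal, then $(h\omega)^2\ge h^2(1+\delta^2r^2)\ge2$ by Lemmas \ref{lw}(a) and \ref{lh}(c).
Thus $(h\omega)^{-n/18}\le2^{-n/48}(h\omega)^{-n/72}$, and (\ref{emaj}) gives the bound for $E_j-E_1^j$.

(2) Consider a term of $E_j'$ in which $a$ has exact denominator $q\ge2$.
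The condition $Xa\in L$ says that $X\in L^jb$, where the rows of $b$ form a basis of $\{\xi\in\Z^j:\xi a\in\Z\}$. We have $|\det b|=q$.
After dropping the condition on $\|Xa\|$, we obtain (\ref{eE}) with $G_b$ in place of $G$.
By Lemma \ref{lg} and (\ref{emaj}), the term is at most $q^{-n/2}(CV)^j$.
There are at most $(3q)^j$ such columns $a$. Summing over $q\geq 2$ gives at most $2^{-n/4}(CV)^j$.

(3) In the remaining terms, $a\in\{0,\pm1\}^j$ has at least two nonzero entries. We use
\[\mathbf 1(\|Xa\|^2\le t_0+1)\le e^{\pi y(t_0+1-\|Xa\|^2)/4}\le Ce^{n/8}e^{-\pi y\|Xa\|^2/4}.\]
The last factor replaces $y$ in the determinant of (\ref{eE}) by $y(1+a\,{}^ta/4)$.
By Lemma \ref{lw}(b), the new determinant has absolute value at least $y^j(3/2)^{3/4}\omega^{1/36}$.
By (\ref{emaj}), each of these at most $3^j$ terms is at most $(8e/27)^{n/8}(CV)^j$. Since $8e<27$, the proof is complete.
\end{proof}

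\begin{Lem}\label{llow}
We have $E_1\ge cV$.
\end{Lem}

\begin{proof}
Fix $w\ge1$, and put $\varphi_1(t_0+\tau)=e^{-\pi y\tau}\max(0,1-|\tau+w|/w)$.
Then $\varphi_1\le e^{6\pi w}\varphi$.
It has a representation as in (\ref{ef}), with $|\psi_1(u)|\le\min(w,1/(wu^2))$.
Apply (\ref{eE}) to $\varphi_1$ with $j=1$ and $R=r\in\Q$. As $n\to\infty$, the term $r=0$ is
\[\int\varphi_1(\|x\|^2)\,dx=\pi yV\int\Bigl(1+\frac\tau{t_0}\Bigr)^{n/2-1}\varphi_1(t_0+\tau)\,d\tau=(1+o(1))\,\pi ywV.\]
In the terms with $r\ne0$, the range $|u|\ge1/2$ contributes at most $CV/w$, by (\ref{est}) and Theorem \ref{tsum}.
If $|u|\le1/2$, then either $|\delta r+u|\ge1/4$, or $\delta|r|\le3/4$ and so $h(r)\ge4/3$.
In both cases $(h\omega)^2\ge17/16$, so this range contributes at most $Cwe^{-cn}V$.
Take for $w$ a sufficiently large absolute constant.
\end{proof}

\subsection{Vectors in a coset}\label{s42}
Now set
\[\epsilon=n^{-1/1000},\quad\beta=\epsilon^3,\quad y=e^{1-\epsilon},\quad t_0=\frac n{2\pi y},\quad k=2\lfloor n^{1/3}\rfloor,\]
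\[f(t)=\exp\Bigl(-\pi yt-\frac{(t-t_0)^2}{\beta n}\Bigr),\qquad\lambda=\int_{W(\R)}f(\|x\|^2)\,dx.\]
Under the probability density $y^{n/2}e^{-\pi y\|x\|^2}$, the variable $\|x\|^2$ has mean $t_0$ and variance at most $n$. By Jensen's inequality,
\begin{equation}\label{elam}
\lambda\ge y^{-n/2}e^{-1/\beta}.
\end{equation}
Let $\gamma(u)$ be the probability density proportional to $e^{-\pi^2\beta nu^2/4}$.
For any $y'>0$, completing the square gives
\begin{equation}\label{eg}
f(t)=M(y')\int_\R\psi_{y'}(u)e^{-\pi(y'+\ii u)t}du,\qquad|\psi_{y'}|=\gamma,
\end{equation}
where $M(y')=\exp(-\pi(y-y')t_0+\pi^2(y-y')^2\beta n/4)$. In particular $M(y)=1$, and by (\ref{elam}),
\begin{equation}\label{eM}
M(\epsilon/4)/\lambda\le\exp(-3\epsilon n/8+C\beta n+1/\beta)\le e^{-\epsilon n/4}.
\end{equation}

For $z\in W$, put $\Phi(x)=f(\|x_\infty\|^2)\mathbf 1(x_f\in z+\widehat L_0)$ and $N_z(g)=\sum_{x\in W}\Phi(g^{-1}x)$.
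Note that $\int_{W(\A)}\Phi=\lambda$.

\begin{Thm}\label{tcent}
For every $z\in W$, we have $\int(N_z(g)/\lambda-1)^k\,dg\le n^{-n/800}$.
\end{Thm}

\begin{proof}
We cancel the terms that factor, bound each remaining term by a measure of its complexity, and show that this complexity is large.

(1) \textit{Cancellation.}
For $I\subset\{1,\dots,k\}$, a \emph{pair on $I$} is a subspace $Z\subset\Q^I$ together with a rational symmetric bilinear form $R$ on $Z$.
By Theorem \ref{tsw}, $\int(N_z/\lambda)^{\#I}dg$ is the sum, over all pairs on $I$, of
\[J(Z,R)=\lambda^{-\#I}\int_{W(\A)^j}\prod_{l\in I}\Phi(Ya_l)\,\chi\bigl(\tfrac12\tr R(Y,Y)\bigr)\,dY.\]
Here the $a_l$ are the columns of a basis matrix $a$ of $Z$.

Call $l\in I$ \emph{free} if the standard basis vector $e_l$ lies in $Z$ and $R(e_l,Z)=0$.
In that case $Z=\Q e_l\oplus(Z\cap\Q^{I\setminus\{l\}})$, and deleting $l$ does not change $J$, because $\int\Phi=\lambda$.
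Deleting all free indices is a bijection from pairs on $I$ to pairs without free indices on subsets of $I$.
By inclusion and exclusion,
\begin{equation}\label{ecanc}
\int(N_z/\lambda-1)^k\,dg=\sum J(Z,R),
\end{equation}
where the sum is over the pairs on $\{1,\dots,k\}$ without free indices.

(2) \textit{The size of a term.}
Let the rows of $b$ be a basis of $Z\cap\Z^k$.
Choose a $j\times j$ submatrix $b'$ for which $m=|\det b'|$ is maximal, and take $a=b'^{-1}b$. (For $Z=0$, all empty determinants are $1$.)
By Cramer's rule, the entries of $a$ lie in $m^{-1}\Z\cap[-1,1]$.
The $j$ chosen columns of $a$, which we call pivots, form the identity matrix.
Let $\kappa=k-j$, and let $\alpha$ be the sum of the squares of the entries in the other $\kappa$ columns.
We identify $R$ with its matrix in the basis $a$, and define
\[T(Z,R)=e^{\epsilon\kappa}\,m\,(1+\epsilon\alpha/12)\,h(R)\,\min_{u\in\R^k}\bigl\{\omega(aU\,{}^ta+\delta R)\,e^{\beta|u|^2}\bigr\}.\]
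Every factor here is at least $1$.

The columns of $b$ generate $\Z^j$.
Hence the set of $Y\in W(\A_f)^j$ with all $Ya_l\in z+\widehat L_0$ is empty or is a coset of $\widehat L_0^jb'$.
By Lemma \ref{lg}, the finite part of the integral in $J(Z,R)$ is at most $m^{-n/2}h(R)^{-n/4}$ in absolute value.

At the real place, use (\ref{eg}) with $y'=y$ for the pivots and with $y'=\epsilon/4$ for the other columns.
The resulting Gaussian integral is
\[\det\bigl(y(1+P)+\ii(aU\,{}^ta+\delta R)\bigr)^{-n/2},\qquad P=\frac\epsilon{4y}\sum_{l\text{ not a pivot}}a_l\,{}^ta_l.\]
We have $\tr P\ge\epsilon\alpha/12$.
The geometric mean of the two bounds in Lemma \ref{lw}(b) shows that the integral at the real place has absolute value at most
\[M(\epsilon/4)^\kappa\,y^{-jn/2}\,(1+\epsilon\alpha/12)^{-n/4}\int_{\R^k}\omega(aU\,{}^ta+\delta R)^{-n/36}\prod_l\gamma(u_l)\,du.\]
Since $\int\gamma(u)e^{\beta nu^2/36}du\le2$, we conclude from (\ref{elam}) and (\ref{eM}) that
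\begin{equation}\label{eJ}
|J(Z,R)|\le e^{2k/\beta}\,T(Z,R)^{-n/36}.
\end{equation}

(3) \textit{A lower bound for $T(Z,R)$.}
Suppose that $T(Z,R)\le T$.
Then $\kappa\le T/\epsilon$, $m\le T$, $\alpha\le12T/\epsilon$ and $h(R)\le T$.
A minimizing $u$ satisfies $|u|\le T\epsilon^{-3/2}$ and $|aU\,{}^ta+\delta R|\le T$.
Since $|aU\,{}^ta|\le(1+\alpha)|u|$, we obtain
\begin{equation}\label{eR}
\delta|R|\le14\,T^2\epsilon^{-5/2}.
\end{equation}
By Lemma \ref{lh}(c), $R$ has at most $196\,T^6\epsilon^{-5}$ nonzero entries.
Also, $a$ has at most $m^2\alpha\le12T^3/\epsilon$ nonzero entries outside the pivots.

A pivot is free if the corresponding row of $a$ vanishes outside the pivots and the corresponding row of $R$ is zero.
So the number of indices that are not free is at most $209\,T^6\epsilon^{-5}$.
For a pair in (\ref{ecanc}) this number is $k$. Hence
\[T(Z,R)\ge(k\epsilon^5/209)^{1/6}\ge n^{1/20}.\]

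(4) \textit{Summation.}
Let $T\ge n^{1/20}$, and consider the pairs with $T(Z,R)\le T$.
There are at most $2^kT(2T+1)^{k^2}$ choices for the pivots, $m$ and $a$.
By Lemma \ref{lh}(a),(c), distinct possible values of a given entry of $\delta R$ differ by at least $T^{-2}$.
By (\ref{eR}), each entry therefore has at most $28T^4\epsilon^{-5/2}+1\le T^5$ possible values.
Altogether there are at most $T^{8k^2}$ such pairs.
By (\ref{eJ}), Step (3) and partial summation, (\ref{ecanc}) is at most
\[2e^{2k/\beta}\bigl(n^{1/20}\bigr)^{-n/36+8k^2}=n^{-n/720+o(n)}.\qedhere\]
\end{proof}

\section{Comparison with volumes and final bounds}\label{s5}

\begin{Thm}\label{tcov}
There is an absolute constant $n_0$ such that, for every genus of rank $n\ge n_0$,
\[\PP\bigl(\mu(L)\le(1+3n^{-1/1000})\,r_n\bigr)\ge1-e^{-n}.\]
\end{Thm}

\begin{proof}
Use the notation of Section \ref{s42}, and let $q=\lceil1/\epsilon\rceil$.
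As $z$ runs over $q^{-1}L_0/L_0$, the numbers $N_z(g)$ are the sums of $f(\|x\|^2)$ over the $q^n$ cosets of $L_g$ in $q^{-1}L_g$.
Since $k$ is even, Theorem \ref{tcent} shows that all these sums exceed $\lambda/2$, except with probability at most $q^n2^kn^{-n/800}\le e^{-2n}$.

By Theorem \ref{ttheta}, we have $\sum_{x\in L}e^{-\pi\|x\|^2}\le e^{2n}$ except with probability at most $3e^{-2n}$.
By Poisson summation, the same bound then holds for the sum over any translate of $L$.
For $t\ge(1+\epsilon)t_0$ we have
\[f(t)\le\exp\bigl(-\pi t-n/(4\pi^2y^2\epsilon)\bigr)\le e^{-\pi t-3n}.\]
So in each coset, the vectors with $\|x\|^2\ge(1+\epsilon)t_0$ contribute at most $e^{-n}$, which is less than $\lambda/2$ by (\ref{elam}).

Thus, with probability at least $1-4e^{-2n}$, every point of $q^{-1}L$ is within distance $\sqrt{(1+\epsilon)t_0}$ of $L$.
Every point of $W(\R)$ is within distance $\mu(L)/q$ of $q^{-1}L$. Therefore
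\[(1-\epsilon)\,\mu(L)\le\sqrt{(1+\epsilon)t_0}.\]
Finally $t_0=e^\epsilon n/(2\pi e)\le e^\epsilon r_n^2$, and so $\mu(L)\le(1+3\epsilon)r_n$.
\end{proof}

\begin{Thm}\label{tpack}
There are absolute constants $c,C,n_0>0$ such that, for every genus of rank $n\ge n_0$ and all $V$ with $e^{-cn}\le V\le cn$,
\[e^{-CV}\le\PP\bigl(\Delta(L)>V2^{-n}\bigr)\le e^{-cV}.\]
\end{Thm}

\begin{proof}
Let $\sqrt{t_0}$ be the radius of the ball of volume $V$.
If the constant in the range of $V$ is small, then $n/(2\pi t_0)$ and $n/(2\pi(t_0-1))$ lie in $[1,3]$. We may thus use Section \ref{s41}.

Given $L$, mark each pair $\pm x$ of nonzero vectors independently with probability $\varphi(\|x\|^2)$.
Let $\mathcal M$ be the finite set of marked pairs.
Let $\nu_j$ be the number of its linearly independent subsets of size $j$, and $\nu_j'$ the number of its subsets of size $j+1$ and rank $j$.
Then $\E\nu_j=E_j/(2^jj!)$.

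A set counted by $\nu_j'$ satisfies a unique linear relation up to scaling.
Solve for a vector whose coefficient has the largest absolute value.
It takes the form $Xa$, with $X$ and $a$ as in the definition of $E_j'$. Hence $\E\nu_j'\le E_j'/j!$.

Let $k=\lfloor10^{-6}n\rfloor$. We use Schmidt's sieve in the form
\[\Bigl|\sum_{j=0}^k(-1)^j\nu_j-\mathbf 1(\mathcal M=\emptyset)\Bigr|\le\nu_k+\sum_{j=1}^{k-1}\nu_j'.\]
This is clear if $\mathcal M$ is empty. Otherwise fix $x_0\in\mathcal M$.
Adding or removing $x_0$ cancels the independent sets in pairs.
The sets left over do not contain $x_0$, and either have size $k$ or have $x_0$ in their span. This proves the inequality.

Take expectations, and apply Theorem \ref{tmom} and Taylor's formula for $e^{-E_1/2}$. We obtain
\[\bigl|\PP(\mathcal M=\emptyset)-e^{-E_1/2}\bigr|\le e^{-cn+CV}+\frac{(CV)^k}{k!}+\frac{(CV)^{k+1}}{(k+1)!}\le e^{-c_1n},\]
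provided that $V\le c_1n$, where $c_1>0$ is a small absolute constant.

If $\mathcal M$ is empty, then $2^n\Delta(L)>V$.
Conversely, repeat the construction with $t_0-1$ in place of $t_0$, which changes $V$ by a bounded factor.
If $2^n\Delta(L)>V$, then the new marked set is empty.
By Theorem \ref{tmom} and Lemma \ref{llow}, it follows that
\[e^{-CV}-e^{-c_1n}\le\PP\bigl(2^n\Delta(L)>V\bigr)\le e^{-cV}+e^{-c_1n}.\]
For $e^{-c_2n}\le V\le c_2n$ with $c_2$ small, the term $e^{-c_1n}$ is absorbed on replacing $C$ by $2C$ and $c$ by $c/2$.
\end{proof}

\begin{Cor}\label{cor}
There is an absolute constant $c>0$ such that every genus of rank $n\ge5$ contains a lattice $L$ with
\[\Delta(L)\ge cn2^{-n}.\]
If $n$ is large, then $L$ can be chosen so that both $L$ and its dual also have covering radius at most $(1+3n^{-1/1000})r_n$.
\end{Cor}

\begin{proof}
The duals of the lattices in a genus form a genus, with the same weights.
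For large $n$, choose $V=cn$ in Theorem \ref{tpack} with $c$ so small that $e^{-CV}>2e^{-n}$, and apply Theorem \ref{tcov} to both genera.

For the remaining ranks, Theorem \ref{ttheta} gives a lattice with $\sum_{x\in L}e^{-\pi\|x\|^2}\le C$.
Let $\ell$ be the length of its shortest nonzero vector.
Then $C\ge\sum_{m\in\Z}e^{-\pi m^2\ell^2}\ge1/\ell$. This suffices, since only finitely many ranks are involved.
\end{proof}

\begin{Rmk}
The smoothing parameter $\eta_\theta(L)$ is the least $s$ for which the sum of $e^{-\pi s^2\|x\|^2}$ over the nonzero dual vectors is at most $\theta$.
Poisson summation gives $\eta_\theta(L)\ge(1+\theta)^{-1/n}$ for all $L$.
Theorem \ref{ttheta} and Markov's inequality give
\[\PP(\eta_\theta(L)>s)\le(1+o(1))\,\theta^{-1}s^{-n}\]
for bounded $s$, uniformly in the genus.
So the asymptotic smoothing bound of \cite{vW} also holds without a rank condition.
\end{Rmk}

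\appendix
\section{The proof of Lemma \ref{lcount}}\label{appA}

We reduce the lemma to a count of sublattices of $\Z^{2j}$. The determinant of a sublattice means its Gram determinant.

\begin{Lem}\label{lsub}
The number of primitive sublattices of $\Z^N$, of any rank, with determinant $d$ is at most $(2d)^N$.
\end{Lem}

\begin{proof}
Let $\Lambda$ be such a sublattice. Its orthogonal complement $\Lambda^\perp$ in $\Z^N$ also has determinant $d$.
Hence $\Lambda\oplus\Lambda^\perp$ has index $d$ in $\Z^N$.
There are at most $d^N$ subgroups of index $d$, as one sees by descending one prime index at a time.
By the theorem of Eichler and Kneser (Chapter II, \S6 of \cite{MH}), a positive definite lattice splits uniquely into orthogonally indecomposable sublattices.
So each of these subgroups has at most $2^N$ orthogonal summands, and $\Lambda$ is one of them.
\end{proof}

\begin{Lem}\label{lK}
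Let $K\ge1$. There are at most $4^jK^{33j}$ matrices $\Theta\in\Sym_j(\Q)$ with
\[h(\Theta)\prod_l\max\bigl(1,2\delta\sigma_{l,\infty}(\Theta)\bigr)\le K.\]
\end{Lem}

\begin{proof}
Choose $\xi\in\Q_{>0}$ with $|\mathrm{ord}_p\,\xi-\frac1n\mathrm{ord}_p\,D|\le\frac12$ for all $p$.
Put $\theta_p=\log(\delta_p/|\xi|_p)$ and $\theta_\infty=\log(\delta/\xi)$.
Then $|\theta_p|\le\frac12\log p$ and $\theta_\infty=-\sum_p\theta_p$.

Let $\Theta$ satisfy the inequality and have rank $\rho$. For $1\le l\le\rho$, put
\[x_{l,p}=\log(\delta_p\sigma_{l,p}(\Theta)),\qquad x_{l,\infty}=\log(2\delta\sigma_{l,\infty}(\Theta)).\]
The hypothesis says that $\sum_{l,v}\max(x_{l,v},0)\le\log K$, where $v$ runs over all places.
A nonzero $\rho\times\rho$ minor of $\Theta$ has absolute value at most $\prod_{l\le\rho}\sigma_{l,v}(\Theta)$ at every $v$.
By the product formula, $\sum_{l,v}x_{l,v}\ge\rho\log2$. Therefore
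\[\rho\log2\le\log K,\qquad\sum_{l,v}|x_{l,v}|\le2\log K.\]
Since $x_{l,p}\in\theta_p+\Z\log p$, we have $|x_{l,p}|\ge|\theta_p|$. It follows that
\[\rho\sum_v|\theta_v|\le2\rho\sum_p|\theta_p|\le4\log K.\]
At every place, $\log\sigma_{l,v}(\xi\Theta)\le x_{l,v}+|\theta_v|$. Hence
\[\prod_v\prod_{l\le\rho}\max\bigl(1,\sigma_{l,v}(\xi\Theta)\bigr)\le K^5.\]

Let $\Lambda$ be the intersection of $\Z^{2j}$ with the graph of $\xi\Theta$. It is primitive, and it determines $\Theta$.
Its projection to the first factor $\Z^j$ has index $\prod_p\prod_l\max(1,\sigma_{l,p}(\xi\Theta))$, and its covolume is this index times $\omega(\xi\Theta)$.
So the covolume is at most $2^{\rho/2}K^5\le K^{11/2}$, and $\det\Lambda\le K^{11}$.
By Lemma \ref{lsub}, there are at most $4^jK^{11(2j+1)}\le4^jK^{33j}$ possibilities.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lcount}]
We may assume that some $R'$ has $H(R')\le T$, and we fix it.
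Let $H(R)\le T$, and let $S,S'$ attain the minima defining $H(R),H(R')$.
Put
\[\Theta=R-R',\qquad P=(\delta R+S)-(\delta R'+S').\]
By Lemmas \ref{lh}(a) and \ref{lw}(a), we have $h(\Theta)\omega(P)\le T^4$.
Since $\|\delta\Theta-P\|\le1/4$, we have $\delta\sigma_{l,\infty}(\Theta)\le\sigma_{l,\infty}(P)+1/4$.
For $x\geq 0$,
\[\max(1,2x+\tfrac12)\le1+2x^2\le(1+x^2)^2.\]
Consequently
\[h(\Theta)\prod_l\max\bigl(1,2\delta\sigma_{l,\infty}(\Theta)\bigr)\le h(\Theta)\,\omega(P)^4\le T^{16}.\]
Now apply Lemma \ref{lK} with $K=T^{16}$.
\end{proof}

\section{Examples}\label{appB}

\subsection{Even unimodular lattices}
Here $\delta=\delta_p=1$. If $r\in\Q$ has denominator $d$, then $h(r)=d$ and $G(r)=d^{-n/2}$.
Thus the first bound of Lemma \ref{lg} is attained.
In Theorem \ref{ttheta}, the terms $r=\pm1$ contribute $2\,\mathrm{Re}\,(1+\ii/y)^{-n/2}$, which accounts for the exponential rate there.

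All norms are even. Near $r_n^2$, raising the minimal norm by $2$ multiplies the density by $e^{2\pi e}+o(1)$.
The probability in Theorem \ref{tpack} is therefore a step function of $V$ with long steps.
It cannot converge to the function $e^{-V/2}$ that governs real lattices, so two different constants are needed in that theorem.

\subsection{Rank one modulo many primes}\label{ex2}
Let $d>1$ be odd and squarefree, and let $L_0$ have Gram matrix $\mathrm{diag}(1,d,\dots,d)$.
It has rank $1$ modulo each $p\mid d$, and the local density of the representations of $1$ at such a prime is $2$.
The product of these densities is unbounded as $d$ varies.

We have $\delta=d^{1-1/n}$. For $r=2a/d$ with $a$ prime to $d$, we have $h(r)=d^{1/n}$ and
\[|G(r)|=d^{-1/2}=h(r)^{-n/2}.\]
The sum of these values over $a$ modulo $d$ is unbounded.
However, the real frequencies in (\ref{esw}) are $\delta r=2ad^{-1/n}$, and only $O(d^{1/n})$ of them lie in an interval of length $1$.
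Lemma \ref{lcount} expresses this balance in all degrees.

The lattice $L_0$ itself has a vector of length $\delta^{-1/2}$, so its density tends to $0$ as $d\to\infty$.
For $n\geq 5$, Corollary \ref{cor} gives a lattice in its genus of density at least $cn2^{-n}$, for every $d$.

\end{document}
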